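# Grade three almost complete intersections from one Plücker relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the structure theorem for almost complete intersection ideals of grade 3, in the form stated by Christensen, Veliche and Weyman. It yields the alternating matrix, the three differentials and the Tor algebra, over any noetherian local ring and for both parities at once. The alternating matrix is read off from the Plücker relation among the six Koszul syzygies. The proof uses neither linkage nor the Buchsbaum–Eisenbud structure theorem.

## 1. The theorem

Rings are commutative and noetherian. A *grade 3 almost complete intersection* in a local ring is a perfect ideal of grade 3 minimally generated by four elements. The *type* of the quotient is its last Betti number. *Alternating* means skew symmetric with zero diagonal.

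Let $U$ be an alternating $n\times n$ matrix over $R$, with $n\ge5$. Write $[i_1\dots i_r]$ for the Pfaffian of $U$ with the rows and columns $i_1,\dots,i_r$ deleted. Define
$$C(U):\qquad 0\to R^{n-3}\xrightarrow{d_3}R^n\xrightarrow{d_2}R^4\xrightarrow{d_1}R$$
as follows. The matrix $d_3$ consists of the last $n-3$ columns of $U$. For odd $n$,
$$d_1=\begin{pmatrix}-[1]&[2]&-[3]&[123]\end{pmatrix},\qquad
d_2=\left(\begin{array}{ccc|c}
{[123]}&0&0&(-1)^{j-1}[23j]\\
0&[123]&0&(-1)^{j-1}[13j]\\
0&0&[123]&(-1)^{j-1}[12j]\\
{[1]}&-[2]&[3]&(-1)^{j-1}[j]
\end{array}\right).$$
For even $n$,
$$d_1=\begin{pmatrix}\operatorname{Pf}U&[12]&[13]&[23]\end{pmatrix},\qquad
d_2=\left(\begin{array}{ccc|c}
0&0&0&(-1)^{j-1}[123j]\\
{[13]}&-[23]&0&(-1)^{j}[3j]\\
-[12]&0&[23]&(-1)^{j-1}[2j]\\
0&[12]&-[13]&(-1)^{j}[1j]
\end{array}\right).$$
The column after the bar stands for the columns $j=4,\dots,n$.

**Theorem 1** ([CVW, Theorems 1.2 and 1.3]). *Let $(R,\mathfrak m,k)$ be a local ring and $\mathfrak a$ a grade 3 almost complete intersection such that $R/\mathfrak a$ has type $n-3$, where $n\ge5$. There is an alternating $n\times n$ matrix*
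$$U=\begin{pmatrix}0_{3\times3}&B\\-B^T&A\end{pmatrix}$$
*with entries in $\mathfrak m$ such that $C(U)$ is a minimal free resolution of $R/\mathfrak a$. In particular, the entries of $d_1$ generate $\mathfrak a$. The algebra $\operatorname{Tor}^R_*(R/\mathfrak a,k)$ is of class $\mathbf H(3,2)$ if $n=5$, of class $\mathbf H(3,0)$ if $n\ge7$ is odd, and of class $\mathbf T$ if $n$ is even.*

The classes are those of [AKM]. In suitable bases $\mathsf e_i,\mathsf f_i,\mathsf g_i$ of $\operatorname{Tor}_1,\operatorname{Tor}_2,\operatorname{Tor}_3$, the only nonzero products of basis elements are, up to graded commutativity:

- for $\mathbf T$: $\ \mathsf e_2\mathsf e_3=\mathsf f_1,\ \mathsf e_3\mathsf e_1=\mathsf f_2,\ \mathsf e_1\mathsf e_2=\mathsf f_3$;
- for $\mathbf H(3,q)$: $\ \mathsf e_4\mathsf e_l=\mathsf f_l$ for $1\le l\le3$, and $\mathsf e_4\mathsf f_{3+j}=\mathsf g_j$ for $1\le j\le q$.

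### Previous proofs

I know of three approaches.

1. Buchsbaum and Eisenbud [BE] described these ideals by linking them to Gorenstein ideals and applying their structure theorem for the latter. Avramov [Av] and Brown [Br] obtained the Pfaffian form by this route, and the zero block is due to Avramov. See also Ragusa and Zappalà [RZ].
2. Christensen, Veliche and Weyman [CVW] take the existence of Pfaffian generators from [Br]. They prove that the generic complexes are exact by computing minors, separately for each parity, and then specialize. The computations fill three appendices.
3. For $\mathbb C$-algebras, Guerrieri, Ni and Weyman [GNW2] recover the classification as a type $D_n$ case of an ADE correspondence. They use Weyman's generic ring, representation theory and Schubert varieties.

### What is new

The statement is known, and the contribution is the proof in Sections 2 and 3. Beyond multilinear algebra and the basic properties of grade and Tor, it uses only Nakayama's lemma, Krull's height theorem and the Auslander–Buchsbaum formula. It needs no linkage, earlier structure theorem, generic case or computation of minors. Row expansion replaces all the quadratic Pfaffian identities of [CVW]. Section 4, which is not needed for Theorem 1, also gives a short proof of the generic exactness theorems of [CVW].

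Several ideas are borrowed. The lifting in Step 1 is the structure map $w^{(3)}_2$ of [GNW1], which goes back to [AKM] and [W]. For $\mathbb C$-algebras, the conclusion of Step 2 is a case of the surjectivity theorem of [GNW2]. The view of the alternating matrix as a chart on a space of maximal isotropic subspaces appears in [EPW], [CVW, §4] and [GNW2]. The element $\Omega$ below is the classical pure spinor [Ch]. No result from these sources is assumed.

## 2. Two lemmas

"Off $V(I)$" means after localizing at any prime that does not contain $I$. The first lemma is a form of the Peskine–Szpiro acyclicity lemma [PS].

**Lemma 2.** *Let $I$ be an ideal of grade at least 3. If a complex $0\to L_3\to L_2\to L_1\to L_0$ of finite free modules is exact off $V(I)$, then it is exact.*

*Proof.* Otherwise, localize at a minimal prime of the support of $H_1\oplus H_2\oplus H_3$. This prime contains $I$, so the ring now has depth at least 3, and these homology modules have finite length. Let $i\ge1$ be the largest index with $H_i\neq0$. Then $L_i/\operatorname{im}L_{i+1}$ has projective dimension at most 2, hence positive depth by the Auslander–Buchsbaum formula. But it contains $H_i$, a contradiction. ∎

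For the second lemma we rewrite $C(U)$ in a way that treats both parities together.

Let $U=(u_{ij})$ be any alternating $n\times n$ matrix. Let $V$ be free with basis $f_1,\dots,f_n$, and let $y_j=\sum_iu_{ij}f_i$ be the columns of $U$. Write products in the exterior algebra $\bigwedge V$ by juxtaposition, and let $\iota_j$ be the antiderivation with $\iota_jf_i=\delta_{ij}$. Put
$$\Omega=\prod_{i<j}(1+u_{ij}f_if_j),\qquad P(\omega)=\text{the coefficient of }f_1\cdots f_n\text{ in }\omega\Omega .$$
The coefficients of $\Omega$ are the principal Pfaffians of $U$, by the definition of the Pfaffian as a sum over matchings. So $P$ vanishes in degrees $r\not\equiv n \pmod 2$, and in the other degrees
$$P(f_{i_1}\cdots f_{i_r})=(-1)^{(i_1-1)+\dots+(i_r-r)}\,[i_1\dots i_r]\qquad(i_1<\dots<i_r).\tag{1}$$

We have $\Omega=(1+y_jf_j)\Omega'$, where $y_j$ and $\Omega'$ do not involve $f_j$. Hence $\iota_j\Omega=-y_j\Omega$. Since $\iota_j(\Omega\omega)$ has no component of degree $n$, we get the row expansion formula
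$$P(y_j\omega)=P(\iota_j\omega).\tag{2}$$
Skew symmetry gives $\sum_jP(f_j\omega)y_j=-\sum_jP(y_j\omega)f_j$, so (2) implies
$$\sum_{j=1}^n\bigl(P(f_j\omega)\,y_j+P(\iota_j\omega)\,f_j\bigr)=0.\tag{3}$$

Write 4-tuples as $z=\sum z_ie_i$, apply operators to them entrywise, and put $\kappa_{ij}(z)=z_ie_j-z_je_i$. Consider
$$\sigma=(-f_1,\,-f_2,\,-f_3,\,f_1f_2f_3),\qquad \tau=(f_2f_3,\,f_3f_1,\,f_1f_2,\,1).$$
Then
$$\begin{aligned}
f_1\tau&=(f_1f_2f_3,0,0,f_1)=\kappa_{41}(\sigma),&\quad \iota_1\tau&=(0,-f_3,f_2,0)=\kappa_{32}(\sigma),\\
f_1\sigma&=(0,-f_1f_2,f_3f_1,0)=\kappa_{23}(\tau),&\quad \iota_1\sigma&=(-1,0,0,f_2f_3)=\kappa_{14}(\tau).
\end{aligned}$$
Choose one of the following two *patterns*, for now without regard to the parity of $n$.

| pattern | $\alpha$ | $\beta$ | $s_1,s_2,s_3$ | $t_1,t_2,t_3$ |
|---|---|---|---|---|
| star | $\sigma$ | $\tau$ | $41,\ 42,\ 43$ | $32,\ 13,\ 21$ |
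| triangle | $\tau$ | $\sigma$ | $23,\ 31,\ 12$ | $14,\ 24,\ 34$ |

The ordered pairs $s_l,t_l$ list the six edges of the tetrahedron with vertices $1,2,3,4$, and $s_l$ is opposite to $t_l$. Permuting $1,2,3$ cyclically in the four identities above gives, for either pattern and $l=1,2,3$,
$$f_l\beta=\kappa_{s_l}(\alpha),\quad \iota_l\beta=\kappa_{t_l}(\alpha),\quad f_l\alpha=-\kappa_{t_l}(\beta),\quad \iota_l\alpha=-\kappa_{s_l}(\beta).\tag{4}$$

Let $g_4,\dots,g_n$ be the basis of $R^{n-3}$. Put $p=P(\alpha)$, and define
$$d_1e_i=p_i,\qquad d_2v=P(v\beta)\ \ (v\in V),\qquad d_3g_j=y_j.\tag{5}$$
By (1), **these are the matrices of $C(U)$ if we use the star for odd $n$ and the triangle for even $n$**. In the even case the basis of $R^4$ is to be listed as $e_4,e_3,e_2,e_1$.

Finally, define $m_{ij}=-m_{ji}\in V$ by $m_{ii}=0$, $m_{s_l}=f_l$ and $m_{t_l}=y_l$. Define bilinear products by
$$e_i*e_j=m_{ij},\qquad e_i*v=\sum_{j\ge4}P(vf_j\alpha_i)\,g_j\quad(v\in V).\tag{6}$$

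**Lemma 3.** *For either pattern:*

(a) $d_2d_3=0$;

(b) $d_2m_{ij}=\kappa_{ij}(p)$;

(c) $d_3(e_i*v)=p_iv-e_i*d_2v$ *for all* $v\in V$.

*Proof.* By (2), $d_2y_j=P(\iota_j\beta)$. For $j\ge4$ this is zero, which proves (a). For $l\le3$, (4) gives $d_2y_l=\kappa_{t_l}(p)$ and $d_2f_l=\kappa_{s_l}(p)$, which proves (b).

For (c), put $\omega=v\alpha_i$ in (3). Since $f_jv=-vf_j$ and $\iota_j(v\alpha_i)=(\iota_jv)\alpha_i-v\,\iota_j\alpha_i$, we get
$$p_iv=d_3(e_i*v)+\sum_{l\le3}\bigl(P(vf_l\alpha_i)\,m_{t_l}+P(v\,\iota_l\alpha_i)\,m_{s_l}\bigr).$$
Let $w=d_2v$. By (4), the last sum is the $e_i$-component of $-\sum\kappa_{qr}(w)\,m_{qr}$, where $qr$ runs over the six edges. This component is $\sum_rw_rm_{ir}=e_i*w$. ∎

## 3. Proof of Theorem 1

Let
$$F:\qquad 0\to F_3\xrightarrow{\partial_3}F_2\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}R$$
be a minimal free resolution of $R/\mathfrak a$. Off $V(\mathfrak a)$ it is split exact with $\partial_1$ surjective, so $F_2$ has rank $n$. Choose bases $e_1,\dots,e_4$ of $F_1$ and $g_4,\dots,g_n$ of $F_3$. Put $a_i=\partial_1e_i$, and put $y_j=\partial_3g_j$ for $j\ge4$.

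Lift the Koszul syzygies: choose $\mu:\bigwedge^2F_1\to F_2$ with $\partial_2\mu(e\wedge e')=\partial_1(e)e'-\partial_1(e')e$. Writing $\mu_{ij}=\mu(e_i\wedge e_j)$, we have $\partial_2\mu_{ij}=\kappa_{ij}(a)$. When some $a_i$ is a unit, the Koszul syzygies generate $\ker\partial_1$. Therefore
$$\text{the }\mu_{ij}\text{ and }y_4,\dots,y_n\text{ generate }F_2\text{ off }V(\mathfrak a).\tag{7}$$

### Step 1. Lifting the Plücker relation

A dot denotes the product in a symmetric algebra. Consider
$$\theta=\mu_{23}\cdot\mu_{14}+\mu_{31}\cdot\mu_{24}+\mu_{12}\cdot\mu_{34}\in S^2F_2.$$
Its image in $S^2F_1$ is zero, by the Plücker relation for the $2\times4$ matrix with rows $(a_i)$ and $(e_i)$. Now consider the complex
$$0\to\textstyle\bigwedge^2F_3\to F_3\otimes F_2\to S^2F_2\xrightarrow{S^2\partial_2}S^2F_1,$$
whose first three terms form the degree 2 strand of the Koszul complex on the linear forms $y_4,\dots,y_n\in S(F_2)$.

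Off $V(\mathfrak a)$ these forms are part of a basis of $F_2$, and $\partial_2$ maps the rest of that basis to part of a basis of $F_1$. So the complex is exact there, and by Lemma 2 it is exact. Hence there are $f_4,\dots,f_n\in F_2$ with $\theta+\sum_{j\ge4}f_j\cdot y_j=0$. For $l\le3$, provisionally name the two factors in the $l$-th term of $\theta$ as $f_l,y_l$. Then
$$\sum_{j=1}^nf_j\cdot y_j=0\quad\text{in }S^2F_2.\tag{8}$$

### Step 2. The elements $f_j,y_j$ generate $F_2$

For $\lambda\in F_2^*$, apply to (8) the derivation of $S(F_2)$ that extends $\lambda$. This gives
$$\sum_{j=1}^n\bigl(\lambda(y_j)f_j+\lambda(f_j)y_j\bigr)=0.\tag{9}$$
Let $\phi:R^n\oplus R^n\to F_2$ send the standard basis to $f_1,\dots,f_n,y_1,\dots,y_n$. Let $\psi$ be the transpose of $\phi$ followed by the interchange of the two summands. By (9),
$$0\to F_2^*\xrightarrow{\psi}R^{2n}\xrightarrow{\phi}F_2\to0$$
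is a complex. Off $V(\mathfrak a)$ the map $\phi$ is surjective by (7), so $\psi$ is split injective, and the complex is exact by comparing ranks. Lemma 2, with $L_0=0$, shows that $\phi$ is surjective.

### Step 3. The alternating matrix

Choose a maximal family $(x_j)_{j\in J}$, with $x_j\in\{f_j,y_j\}$, that is linearly independent in $F_2/\mathfrak mF_2$. Let $W$ be its span there, and let $x_j'$ be the other member of the $j$-th pair. By maximality, $f_j$ and $y_j$ lie in $W$ for $j\notin J$.

If a linear form $\lambda$ on $F_2/\mathfrak mF_2$ vanishes on $W$, then (9) reduces to $\sum_{j\in J}\lambda(x_j')x_j=0$. So $\lambda$ kills every $x_j'$ as well, and $\lambda=0$ by Step 2. Thus $W=F_2/\mathfrak mF_2$. By Nakayama's lemma, we have a basis of $F_2$ consisting of one member of each pair.

For $j\ge4$ this member is $f_j$, because $y_j\in\mathfrak mF_2$. The other three members are elements $\mu_{qr}$, one from each pair of opposite edges of the tetrahedron. Three such edges form a star or a triangle. Renumber the $e_i$ so that this is the star at $4$ or the triangle $123$. Renumbering changes $\theta$ at most by a sign, which we absorb into $f_4,\dots,f_n$.

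Use the corresponding pattern from Section 2, and now set $f_l=\mu_{s_l}$ and $y_l=\mu_{t_l}$ for $l\le3$. In either pattern $\theta=\sum_{l\le3}f_l\cdot y_l$. So (8) still holds, and $f_1,\dots,f_n$ is a basis of $F_2$. Write $y_j=\sum_iu_{ij}f_i$. Then (8) reads $\sum_{i,j}u_{ij}\,f_i\cdot f_j=0$, which says exactly that **$U=(u_{ij})$ is alternating**.

To obtain the zero block, put $(b_1,b_2,b_3)=(u_{23},u_{31},u_{12})$ and change the basis of $F_1$:

- for the star, replace $e_l$ by $e_l+b_le_4$ for $l\le3$;
- for the triangle, replace $e_4$ by $e_4-b_1e_1-b_2e_2-b_3e_3$.

In both cases the $f_l=\mu_{s_l}$ are unchanged, while $y_1=\mu_{t_1}$ becomes $y_1+b_3f_2-b_2f_3$, and cyclically for $y_2,y_3$. This replaces the upper left $3\times3$ block of $U$ by zero and changes no other entry. The other entries are, up to sign, entries of $\partial_3$, so they lie in $\mathfrak m$.

### Step 4. The differentials

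Apply Section 2 to this matrix $U$ and this pattern, with $V=F_2$. Then $d_3=\partial_3$ and $m_{ij}=\mu_{ij}$. We show that $d_1=c\,\partial_1$ and $d_2=c\,\partial_2$ for a unit $c$.

By Lemma 3(a), $d_2$ vanishes on $\operatorname{im}\partial_3=\ker\partial_2$. For distinct $i,j,l$, this kernel contains $a_i\mu_{jl}+a_j\mu_{li}+a_l\mu_{ij}$. Apply $d_2$, use Lemma 3(b), and take the coefficient of $e_l$. The result is $a_ip_j=a_jp_i$. The complex
$$0\to R\xrightarrow{a}R^4\xrightarrow{a\wedge-}\textstyle\bigwedge^2R^4$$
is exact when some $a_i$ is a unit, hence exact by Lemma 2. So $p=ca$ for some $c\in R$, that is, $d_1=c\,\partial_1$.

Now $d_2-c\,\partial_2$ kills all the $\mu_{ij}$ and $y_4,\dots,y_n$. By (7) it vanishes after inverting a nonzerodivisor in $\mathfrak a$. Hence $d_2=c\,\partial_2$.

Suppose that $c\in\mathfrak m$, and let $\mathfrak q$ be a prime minimal over $(c,a_4)$. It has height at most 2, so it does not contain $\mathfrak a$. Over the residue field of $\mathfrak q$, the complex $F$ is exact, $d_2=0$, and $(a_1,a_2,a_3)\ne0$. The vectors $\kappa_{23}(a),\kappa_{31}(a),\kappa_{12}(a)$ therefore span a plane in the three-dimensional space $\operatorname{im}\partial_2$. So over this field
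$$F_2/\langle\mu_{23},\mu_{31},\mu_{12},y_4,\dots,y_n\rangle$$
has dimension one. This quotient is $\operatorname{coker}U$ for the star and $\operatorname{coker}A$ for the triangle.

An alternating matrix of corank one over a field has a nonzero submaximal Pfaffian. Indeed, if its kernel vector has nonzero $j$-th coordinate, then the associated form is nondegenerate on the span of the other basis vectors. Thus some $[j]$ (star) or some $[123j]$ (triangle) is nonzero. In both cases this element is $\pm P(f_j\beta_4)$, which is, up to sign, an entry of $d_2$. This contradicts $d_2=0$.

Hence $c$ is a unit, and the maps (5) form a minimal free resolution $C$ of $R/\mathfrak a$. Moreover $P(\alpha)=ca\ne0$, so the degrees of the $\alpha_i$ have the parity of $n$. The pattern is therefore the star for odd $n$ and the triangle for even $n$. Thus $C=C(U)$.

### Step 5. The Tor algebra

Extend (6) to a graded commutative product on $C$ with unit $1\in C_0$. Lemma 3(b) and (c) give the Leibniz rule in total degree at most 3. It then holds in degree 4 because $d_3$ is injective, and in higher degrees trivially. So the product is a chain map $C\otimes C\to C$ lifting the multiplication of $R/\mathfrak a$. Any such map induces the product on $C\otimes k=\operatorname{Tor}^R_*(R/\mathfrak a,k)$.

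Modulo $\mathfrak m$ we have $m_{t_l}=y_l=0$. The nonzero products of two $e$'s are thus $e_4*e_l=f_l$ for odd $n$, and $e_2*e_3=f_1$, $e_3*e_1=f_2$, $e_1*e_2=f_3$ for even $n$.

By (1) and (6), each coefficient of $e_i*f_h$ is zero or, up to sign, a Pfaffian of size $n-2-\deg\alpha_i$. It lies in $\mathfrak m$ unless this size is zero, which happens only for $n=5$ and $i=4$. In that case (6) gives
$$e_4*f_4=g_5,\qquad e_4*f_5=-g_4,\qquad e_4*f_l=0\quad(l\le3).$$
These are the multiplication tables of $\mathbf H(3,2)$ for $n=5$, of $\mathbf H(3,0)$ for odd $n\ge7$, and of $\mathbf T$ for even $n$. This proves Theorem 1. ∎

## 4. The converse and the generic case

The same tools give [CVW, Theorems 2.3 and 2.9], whose proofs occupy the appendices of that paper.

**Theorem 4.** *Let $U$ be an alternating $n\times n$ matrix over a noetherian ring, with $n\ge5$, and let $I$ be the ideal generated by the entries of $d_1$.*

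(i) *$C(U)$ is a complex. If $I$ has grade at least 3, it resolves $R/I$.*

(ii) *If $U$ is generic over $\mathbb Z$, with or without the zero block, then $I$ is perfect of grade 3 and $C(U)$ resolves $\mathbb Z[U]/I$.*

*Proof.* (i) We know that $d_2d_3=0$. Applying $d_2$ to Lemma 3(c) and using (b) gives $(d_1d_2v)\,e_i=0$, so $d_1d_2=0$. By (2), for $j\ge4$,
$$e_i*d_3g_j=\sum_{h\ge4}P\bigl(\iota_j(f_h\alpha_i)\bigr)g_h=p_ig_j.$$
Together with (b) and (c), this says that $e_i*(-)$ is a null homotopy for multiplication by $p_i$. So $C(U)$ is exact off $V(I)$, and Lemma 2 applies.

(ii) First let $U$ be a matrix over an algebraically closed field with $p=0$. Then $P$ vanishes on the $\alpha_i$, and by parity on the $\beta_i$. So it vanishes on all monomials in $f_1,f_2,f_3$, whereas $P(f_1\cdots f_n)=1$.

Among the monomials on which $P$ is nonzero, take one with the fewest factors from $f_4,\dots,f_n$. Write it as $\pm f_h\omega$ with $h\ge4$. By this choice, (3) reduces to the nontrivial relation $\sum_{j\ge4}P(f_j\omega)y_j=0$. Thus $Uv=0$ for some point $v$ of $\mathbb P\langle f_4,\dots,f_n\rangle=\mathbb P^{n-4}$.

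For fixed $v$, the equation $Uv=0$ imposes $n-1$ independent linear conditions on $U$, none of which involves the upper left block. So the locus $p=0$ has codimension at least $(n-1)-(n-4)=3$.

It follows that $I$ has height at least 3 in every fibre of $\mathbb Z\to\mathbb Z[U]$, and hence in $\mathbb Z[U]$. This ring is Cohen–Macaulay, so $I$ has grade at least 3. By (i), $C(U)$ is a resolution. As $I$ is a proper ideal and grade is at most projective dimension, $I$ is perfect of grade 3. ∎
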